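# Light Axial Forces without Anomalons: A Sharp Bound, Models, and Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which couplings to ordinary matter a new gauge boson can have when the only charged fermions are those of the Standard Model. For any scalar sector, kinetic mixing and right-handed flavor structure, and without left-handed quark flavor violation, the electron axial coupling obeys a single inequality. It involves the vector couplings to hydrogen and the neutron, the neutrino couplings, and the axial couplings to charm and top. We show by construction that the inequality is optimal. A force can be purely axial on electrons and nucleons and have no neutrino couplings, without any anomalons. Its first-family couplings must then be proportional to electric charge. If it conserves flavor, it satisfies $|c_A^c-c_A^t|\ge |c_A^e|/\sqrt3$, and with renormalizable Yukawa couplings it needs at least four Higgs doublets. We give explicit models, one with exactly four. If neutrino couplings and charm and top axial couplings are all absent, parity violation cannot be tuned away, and we estimate $|c_A^e|\lesssim(1.3\text{–}2.3)\times10^{-4}$ for masses of 17–200 MeV.

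## 1. Introduction

A light gauge boson $A'$ is easily coupled to a conserved vector current of the Standard Model (SM). Axial couplings are harder to arrange, because the SM is chiral. We write the interaction as

$$
\mathcal L\supset A'_\mu\sum_f \bar f\gamma^\mu\left(g_L^fP_L+g_R^fP_R\right)f,\qquad c^f_{V,A}=\tfrac12\left(g_L^f\pm g_R^f\right). \tag{1}
$$

Kahn, Krnjaic, Mishra-Sharma and Tait [1] showed that the axial couplings of a light $A'$ cancel if one Higgs doublet supplies all the Yukawa interactions. Their two-doublet model avoids this. It contains anomaly-cancelling charged fermions ("anomalons") of mass $M$ and Yukawa coupling $y$, which impose $|c_A|\lesssim y\,m_{A'}/2M$. They also found in examples that tuning away one dangerous coupling brings in another.

Later work has supplied more examples. Refs. [2–4] use new charged fermions. Refs. [5, 6] avoid them by combining two doublets with family-dependent charges, and can suppress neutrino couplings. To our knowledge, the general form of the trade-off seen in [1] has not been found. Nor do we know of a model that is anomalon-free, purely axial on electrons and nucleons, and decoupled from neutrinos.

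We supply both. Our results are:

- **A sharp bound.** Let $c_V^H=c_V^p+c_V^e$. For a flavor-conserving $A'$ with no anomalons and no neutrino couplings,
$$
\left|c_A^e+c_V^n-\tfrac52c_V^H\right|\le\sqrt{3\,(c_A^c-c_A^t)^2+c_V^H\left[\tfrac{31}{4}c_V^H-6c_V^n+3(c_A^c+c_A^t)\right]}. \tag{2}
$$
Eq. (14) includes neutrino couplings and flavor violation. Every pattern that satisfies it is approached arbitrarily closely by renormalizable models.

- **A purely axial force without neutrino couplings.** Such a force exists without anomalons, and its first-family couplings are unique up to normalization. In flavor-conserving models with renormalizable Yukawa couplings, the minimum number of doublets is exactly four.

- **A floor on parity violation.** Without neutrino couplings or charm and top axial couplings, $\max(|c_V^H|,|c_V^n|)\ge0.138\,|c_A^e|$ for every tuning.

The ingredients are known. The isospin relation among the couplings appears in [7, 8]. The family-dependent anomaly equations were solved over the integers in [9], and a special case of our Eq. (11) appears in [10]. What is new is their reduction to an optimal inequality among low-energy couplings, the converse, and the consequences listed above. All relations between couplings are at tree level.

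Section 2 collects the relevant observables. Section 3 proves the bound and its converse and gives the models. Section 4 compares with data, section 5 treats heavy charged fermions, and section 6 concludes. The appendix constructs the scalar potential.

## 2. IR Probes of the Electron Axial Coupling

### 2.1 Parity Violation

Define $c_V^p=2c_V^u+c_V^d$ and $c_V^n=c_V^u+2c_V^d$. Exchange of the $A'$ shifts the weak charges by

$$
|\delta Q_W^{e,p}|\simeq\frac{2\sqrt2\,|c_A^ec_V^{e,p}|}{G_F(m_{A'}^2+Q^2)},\qquad
|\delta Q_W^{\rm Cs}|=\frac{2\sqrt2\,K\,|c_A^e(55c_V^p+78c_V^n)|}{G_Fm_{A'}^2}. \tag{3}
$$

Here $Q^2\simeq0.026\ {\rm GeV}^2$ for E158 [11] and $0.025\ {\rm GeV}^2$ for Qweak [12]. The atomic factor satisfies $K\ge0.7$ for $m_{A'}\ge10$ MeV [13].

The measured values are $Q_W^e=-0.0403(53)$, $Q_W^p=0.0719(45)$ and $Q_W^{\rm Cs}=-72.82(42)$. The SM predicts about $-0.0476$, $0.0708$ and $-73.2$ [14]. We allow the offset plus two standard deviations, and somewhat more for cesium, where atomic calculations differ:

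$$
|\delta Q_W^e|\le0.018,\qquad|\delta Q_W^p|\le0.010,\qquad|\delta Q_W^{\rm Cs}|\le1.7. \tag{4}
$$

These observables all vanish if $c_V^e=c_V^p=c_V^n=0$. If the neutrino couplings also vanish, neutrino scattering is blind too. We call such a force *hidden*.

### 2.2 Pion Decay

The rate for $\pi^0\to e^+e^-$ is proportional to $|\mathcal A|^2$, with $\mathcal A\simeq10.1-17.5\,i$ in the SM [15]. The $A'$ adds

$$
\delta\mathcal A=\frac{4\pi^2F_\pi^2}{\alpha^2}\,\frac{c_A^e(c_A^u-c_A^d)}{m_{A'}^2},\qquad F_\pi\simeq92\ {\rm MeV}. \tag{5}
$$

With the couplings and mass of the $Z$, this gives the known SM contribution $-0.05$ [15].

## 3. Models without Anomalons

### 3.1 Generic Properties

We make three assumptions.

- **(A1)** The gauge group is $SU(3)_c\times SU(2)_L\times U(1)_Y\times G_D$, for any $G_D$.
- **(A2)** The only fermions with SM charges are the three families.
- **(A3)** The $A'$ couplings to left-handed quarks are diagonal in both the up and down mass bases.

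The scalars, singlet fermions, kinetic mixing and $m_{A'}$ are unrestricted. So is flavor violation among leptons and right-handed quarks.

The $A'$ is a neutral mass eigenstate, so it couples to a combination of $T_3$, $Y$ and a generator of $G_D$. Using $T_3=Q-Y$, we write this combination as

$$
wQ+X, \tag{6}
$$

where $w$ is real and $X$ commutes with the SM gauge group. This form includes mass mixing and kinetic mixing to all orders.

On the five SM multiplets, $X$ acts through Hermitian flavor matrices $x_Q,x_L,x_u,x_d,x_e$. The matrices of active-neutrino and axial couplings are

$$
g^\nu=x_L,\qquad a_u=\tfrac12(x_Q-x_u),\qquad a_d=\tfrac12(x_Q-x_d),\qquad a_e=\tfrac12(x_L-x_e). \tag{7}
$$

We use the mass bases of the charged fermions, so the diagonal entries of $a_f$ are the $c_A^f$.

By (A3), $x_Q$ is diagonal in both quark bases, with entries $q_i'$ and $q_j$. Then $(q_i'-q_j)V^{\rm CKM}_{ij}=0$. No CKM element vanishes, so $x_Q=q\,\mathbb 1$. It follows that

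$$
c_V^e=-w+g^\nu_{11}-c_A^e,\qquad c_V^p=w+3q-2c_A^u-c_A^d,\qquad c_V^n=3q-c_A^u-2c_A^d. \tag{8}
$$

Since $X$ is a gauge generator, its mixed anomalies vanish:

$$
\begin{aligned}
&{\rm Tr}(2x_Q-x_u-x_d)=0, &&{\rm Tr}(3x_Q+x_L)=0,\\
&{\rm Tr}(x_Q+3x_L-8x_u-2x_d-6x_e)=0, &&{\rm Tr}(x_Q^2-x_L^2-2x_u^2+x_d^2+x_e^2)=0.
\end{aligned} \tag{9}
$$

Singlet fermions enter none of these equations.

### 3.2 The Sum Rule

For a Hermitian $3\times3$ matrix $h$, let $\bar h=\frac13{\rm Tr}\,h$, $\hat h=h-\bar h\mathbb 1$ and $\|h\|^2={\rm Tr}\,h^2$. Separating the first family gives

$$
\|\hat h\|^2=\tfrac32\hat h_{11}^2+\tfrac12\Delta(h)^2,\qquad \Delta(h)^2\equiv(h_{22}-h_{33})^2+4\sum_{i<j}|h_{ij}|^2. \tag{10}
$$

The three linear equations in (9) are equivalent to

$$
q=-\tfrac13\bar g^\nu,\qquad \bar a_u=-\bar a_d=-\bar a_e\equiv\bar a .
$$

The family averages of $(x_Q,x_L,x_u,x_d,x_e)$ are then $(q,\,-3q,\,q-2\bar a,\,q+2\bar a,\,-3q+2\bar a)$. These cancel in the quadratic equation, which becomes

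$$
2\|\hat a_u\|^2+\tfrac14\|\hat g^\nu\|^2=\|\hat a_d\|^2+\|b\|^2,\qquad b\equiv\hat a_e-\tfrac12\hat g^\nu. \tag{11}
$$

Now define

$$
A_e=c_A^e-\tfrac12\hat g^\nu_{11},\qquad V_H=c_V^p+c_V^e-\tfrac12\hat g^\nu_{11},\qquad V_n=c_V^n+\bar g^\nu,\qquad\Sigma=c_A^c+c_A^t .
$$

When $g^\nu=0$, the first three reduce to $c_A^e$, $c_V^H$ and $c_V^n$. Eq. (8) gives $V_H=-(2c_A^u+c_A^d+A_e)$ and $V_n=-(c_A^u+2c_A^d)$, so

$$
c_A^u=\tfrac13(V_n-2V_H-2A_e),\qquad c_A^d=\tfrac13(V_H+A_e-2V_n). \tag{12}
$$

The $11$ entries of $\hat a_u$, $\hat a_d$ and $b$ are $c_A^u-\bar a$, $c_A^d+\bar a$ and $A_e+\bar a$. Inserting (10) in (11) and multiplying by three, we find

$$
3\Delta(a_u)^2+\tfrac34\|\hat g^\nu\|^2-\tfrac32\left[\Delta(a_d)^2+\Delta(b)^2\right]=R,
$$

$$
R\equiv\tfrac92\left[(c_A^d+\bar a)^2+(A_e+\bar a)^2-2(c_A^u-\bar a)^2\right].
$$

The $\bar a^2$ terms in $R$ cancel. Using $3\bar a=c_A^u+\Sigma$ and then (12),

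$$
\begin{aligned}
R&=\tfrac92\left[(c_A^d)^2+A_e^2-2(c_A^u)^2\right]-3(c_A^u+\Sigma)V_H\\
&=(A_e+V_n)^2-V_H\left(5A_e-V_n+\tfrac32V_H+3\Sigma\right).
\end{aligned}
$$

Completing the square gives the exact sum rule

$$
\begin{aligned}
&\left(A_e+V_n-\tfrac52V_H\right)^2+\tfrac32\left[\Delta(a_d)^2+\Delta(b)^2\right]\\
&\qquad=3\Delta(a_u)^2+\tfrac34\|\hat g^\nu\|^2+V_H\left(\tfrac{31}4V_H-6V_n+3\Sigma\right).
\end{aligned} \tag{13}
$$

As a check, both sides vanish for the $Z$ and for $B-L$. Both equal $55/16$ for $L_e-L_\mu$ at unit coupling.

All axial couplings involving $s$, $b$, $\mu$ and $\tau$ appear only in the non-negative bracket on the left. Therefore every theory obeying (A1)–(A3) satisfies

$$
\boxed{\left(A_e+V_n-\tfrac52V_H\right)^2\le3\Delta(a_u)^2+\tfrac34\|\hat g^\nu\|^2+V_H\left(\tfrac{31}4V_H-6V_n+3\Sigma\right)} \tag{14}
$$

Eq. (2) is the case with $g^\nu=0$ and diagonal $a_u$.

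### 3.3 Realizing Every Allowed Pattern

Choose $c_A^e$, $c_V^e$, $c_V^p$, $c_V^n$, $g^\nu$ and all entries of $a_u$ other than $c_A^u$, subject only to (14). Fix $m_{A'}>0$. We show that, after an arbitrarily small adjustment, this pattern is realized at sufficiently weak overall coupling by a renormalizable $U(1)_D$ model obeying (A1)–(A3).

**Remaining couplings.** Eqs. (8) and (12) fix $w$, $c_A^u$ and $c_A^d$, and hence $\bar a$. Set $q=-\bar g^\nu/3$ and $\bar a_d=\bar a_e=-\bar a$. With $D={\rm diag}(1,-\frac12,-\frac12)$, take

$$
b=(A_e+\bar a)D,\qquad\hat a_d=(c_A^d+\bar a)D+{\rm diag}(0,s,-s).
$$

Choose $6s^2$ equal to the slack in (14). Then (13) holds, and so do all of Eqs. (9).

**Integer charges.** The eigenvalues of the traceless matrices in (11) are a zero of a rational, nondegenerate quadratic form in eight variables. This form has a nonzero rational zero, supplied by table 1. Rational lines through that zero meet the quadric again at rational points, so rational zeros are dense.

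We may therefore keep the eigenvectors fixed and shift the eigenvalues, $q$ and $\bar a$ slightly, so that all charges are integer multiples of a unit $g_D$. From here on we quote charges in this unit.

**Singlet fermions.** Let $I_1$ and $I_3$ be the gravitational and cubic anomalies of the SM fermions. Add $n_1$ left-handed singlets of charge 1 and $n_2$ of charge 2, where a negative number means the opposite charge. We need $n_1+2n_2=-I_1$ and $n_1+8n_2=-I_3$. The solution is integral because $k^3-k$ is divisible by 6 for every integer $k$. Completions of this kind are standard [16].

**Scalars.** Work in a flavor basis where $X$ is diagonal. Each entry of each charged-fermion mass matrix is gauge invariant with a doublet $H_k$ of hypercharge $\frac12$ and some integer charge $k$. Include all of these doublets. Then arbitrary mass matrices are allowed, including those that define the desired mass bases.

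Also include singlets $S_j$ of charge $j=1,\dots,J$ with $J\ge4$, which give the new fermions Majorana masses. The appendix gives a potential with any prescribed nonzero doublet VEVs $v_k$ and no physical massless scalars. Let $f_j$ be the singlet VEVs and $f^2=\sum_jj^2f_j^2$.

**Gauge boson mixing.** Let the fields $(W^3,B,C)$ multiply $T_3$, $Y$ and the integer charge. Their mass matrix is

$$
\mu=\sum_kv_k^2\,z_kz_k^T+{\rm diag}(0,0,f^2),\qquad z_k=\left(-\tfrac12,\tfrac12,k\right).
$$

With $e^{-2}=g^{-2}+g'^{-2}$, choose the kinetic matrix

$$
\mathcal K=\begin{pmatrix}1/g^2&0&0\\0&1/g'^2&-w/(e^2g_D)\\0&-w/(e^2g_D)&(1+w^2/e^2)/g_D^2\end{pmatrix},
$$

which is positive for small $w$. The generator (6) corresponds to the vector $\xi=(w,w,g_D)$. It obeys $\mathcal K\xi=(w/g^2,-w/g^2,1/g_D)$ and $\xi^T\mathcal K\xi=1$. The eigenvalue equation $\mu\xi=m_{A'}^2\mathcal K\xi$ is therefore equivalent to

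$$
g_D\sum_kk\,v_k^2=-\frac{2w\,m_{A'}^2}{g^2},\qquad m_{A'}^2=g_D^2\Big(\sum_kk^2v_k^2+f^2\Big). \tag{15}
$$

The first condition can be met with $\sum_kv_k^2=v^2=(246\ {\rm GeV})^2$ by adding, if necessary, a doublet of large enough charge. The second fixes $f^2>0$ once the overall coupling is small enough.

This completes the construction. No inequality stronger than (14) can follow from (A1)–(A3) for these coupling patterns.

### 3.4 The Hidden Force

Set $g^\nu=0$ and $c_V^e=c_V^p=c_V^n=0$. Then $q=0$, and (8) gives

$$
c_A^f=wQ_f\qquad(f=u,d,e). \tag{16}
$$

A hidden force is thus an axial copy of electromagnetism on the first family. In particular, it cannot couple to nucleons without coupling to electrons. We assume $w\ne0$.

Eq. (14) requires $\Delta(a_u)\ge|c_A^e|/\sqrt3$. For flavor-diagonal couplings, which we assume for the rest of this section, (13) reads

$$
(c_A^c-c_A^t)^2=\tfrac13(c_A^e)^2+\tfrac12(c_A^s-c_A^b)^2+\tfrac12(c_A^\mu-c_A^\tau)^2. \tag{17}
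$$

There are three further restrictions.

- **The first two families cannot have equal charges.** If they did, $\|\hat a_f\|^2=6(\hat a_f)_{11}^2$, and (11) would give $R=0$. But $R=(c_A^e)^2$ for a hidden force.

- **At least one of $\mu$, $b$ and $t$ has an axial coupling.** Otherwise the linear equations give $c_A^s=\frac13c_A^e-c_A^c$ and $c_A^\tau=-\frac13c_A^e-c_A^c$. Eq. (17) then reduces to $\frac49(c_A^e)^2=0$.

- **At least four doublets are needed.** Suppose only doublets break electroweak symmetry, and fermion masses come from renormalizable Yukawa couplings. In units of $g_D=\frac23w$, the masses of $d$, $u$ and $e$ require doublets of charge $-1$, $-2$ and $-3$. The first equation in (15) is the $W^3$ component of the eigenvalue problem, so it holds for any kinetic mixing. With only these three doublets it gives
$$
m_{A'}^2=\tfrac13g^2\sum_k|k|v_k^2\ge\tfrac43m_W^2 .
$$
A light $A'$ therefore needs a fourth.

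The last point places hidden forces outside the flavor-conserving two-doublet models of [1, 5, 6].

### 3.5 Explicit Models

Table 1 gives two hidden forces. The left-handed doublets are neutral under $X$, and the only new fermions are three right-handed neutrinos $N_i$.

| Model | $u_R,c_R,t_R$ | $d_R,s_R,b_R$ | $e_R,\mu_R,\tau_R$ | $N_1,N_2,N_3$ | Doublet charges $k$ |
|---|---|---|---|---|---|
| I | $-2,-3,-1$ | $1,3,2$ | $3,2,1$ | $-1,-2,-3$ | $-3,-2,-1,1$ |
| II | $-2,-2,0$ | $1,2,1$ | $3,0,1$ | $-2,-1,-1$ | $-3,-2,-1,0,1$ |

*Table 1. Charges in units of $g_D$.*

The anomalies can be checked from the power sums over $(u,d,e,N)$:

| Model | Charges | Squares | Cubes |
|---|---|---|---|
| I | $(-6,6,6,-6)$ | $(14,14,14,14)$ | $(-36,36,36,-36)$ |
| II | $(-4,4,4,-4)$ | $(8,6,10,6)$ | $(-16,10,28,-10)$ |

These satisfy (9). The gravitational and cubic anomalies, which have weights $(3,3,1,1)$, also vanish.

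An up-type quark of charge $x$ gets its mass from $H_x$. A down-type quark or charged lepton gets it from $H_{-x}$. All mass matrices are allowed, and we choose those that leave the right-handed fields unrotated, placing the CKM matrix in the left-handed sector. The $N_i$ receive Majorana masses from $S_2$ and $S_4$, and an ordinary seesaw gives the neutrino masses.

Following [1, 3], we use kinetic mixing to remove the vector couplings of the right-handed currents. Taking $w=\frac32g_D$ gives

$$
c_V^{u,d,e}=0,\qquad g^\nu=0,\qquad(c_A^u,c_A^d,c_A^e)=\left(1,-\tfrac12,-\tfrac32\right)g_D,
$$

provided (15) holds. Its first equation becomes

$$
v_1^2=v_{-1}^2+2v_{-2}^2+3v_{-3}^2-3m_{A'}^2/g^2 .
$$

Active–sterile mixing adds neutrino couplings only of order $g_Dm_\nu/M_N$.

Model I attains the minimum of four doublets. Model II has no axial coupling to the top or the muon. Both have $|c_A^c-c_A^t|=\frac23|c_A^e|$, close to the limit of $0.577\,|c_A^e|$.

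To compare with the anomalon bound, take model II with $(v_{-1},v_{-2},v_{-3})=(8,2,1)$ GeV, so that $v_1\simeq8.7$ GeV. In the potential of the appendix, set $J=4$, $f_0=50$ GeV and $\kappa=1$. No Yukawa coupling exceeds about one, every charged scalar is at or above 1 TeV, and $m_{A'}/g_D\simeq274$ GeV.

At $m_{A'}=17$ MeV this gives $|c_A^e|\simeq9\times10^{-5}$. That is about ten times the limit $y\,m_{A'}/2M$ of [1] for $y=1$ and $M=1$ TeV.

These models require a chosen value of the kinetic mixing, a relation among the VEVs, and aligned Yukawa matrices. They also remain subject to meson decays with longitudinal $A'$ emission [17, 18]. The benchmark shows that the anomalon bound can be avoided. We do not claim that it passes those searches.

## 4. Mapping the Parameter Space

### 4.1 A Floor on Parity Violation

Consider theories obeying (A1)–(A3) with $g^\nu=0$ and no axial coupling involving charm or top, so that $\Delta(a_u)=\Sigma=0$. The couplings to $s$, $b$, $\mu$ and $\tau$ are arbitrary. Eq. (14) and the triangle inequality give

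$$
|c_A^e|\le|c_V^n|+\tfrac52|c_V^H|+\sqrt{\tfrac{31}4(c_V^H)^2+6|c_V^Hc_V^n|}\le\frac{7+\sqrt{55}}2\,\max\left(|c_V^H|,|c_V^n|\right). \tag{18}
$$

The constant, about 7.21, is optimal, with equality at $c_V^n=-c_V^H$. The electron axial coupling always comes with a vector coupling at least $0.138$ times as large.

The family non-universal example of [1] has these low-energy couplings, with $c_V^p=c_V^n=0$. For it, (14) becomes

$$
-0.28\lesssim c_A^e/c_V^e\lesssim5.28 .
$$

Inside this interval its anomalons can be traded for axial couplings to $s$, $b$, $\mu$ and $\tau$. Outside it they cannot.

### 4.2 Limits from Weak Charges

Eqs. (3) and (4) give limits $B_e$, $B_p$ and $B_{\rm Cs}$ on $|c_A^ec_V^e|$, $|c_A^ec_V^p|$ and $|c_A^e(55c_V^p+78c_V^n)|$. Hence

$$
|c_A^ec_V^H|\le B_H\equiv B_e+B_p,\qquad|c_A^ec_V^n|\le B_n\equiv\frac{55B_p+B_{\rm Cs}}{78}.
$$

Multiplying the first inequality in (18) by $|c_A^e|$ gives

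$$
(c_A^e)^2\le B_n+\tfrac52B_H+\sqrt{\tfrac{31}4B_H^2+6B_HB_n}. \tag{19}
$$

Parity violation thus limits the axial coupling by itself, whatever the decay modes of the $A'$.

| $m_{A'}$ [MeV] | $10^9B_H$ | $10^9B_n$ | Limit on $10^4\lvert c_A^e\rvert$, Eq. (19) | Limit from $(g-2)_e$ |
|---|---|---|---|---|
| 17 | 3.0 | 0.77 | 1.3 | 2.0 |
| 50 | 3.2 | 1.1 | 1.4 | 5.8 |
| 100 | 4.1 | 2.3 | 1.6 | 12 |
| 200 | 7.6 | 7.0 | 2.3 | 23 |

*Table 2. Estimates from Eqs. (3) and (4). They are not a global fit.*

The last column is in the same units. It uses $\delta a_e=-5(c_A^e)^2m_e^2/(12\pi^2m_{A'}^2)\ge-1.5\times10^{-12}$, based on the cesium value of $\alpha$ [19]. The discrepant rubidium value would give a stronger limit, though other contributions to $a_e$ can offset either one. Our limits are also somewhat below the BaBar limit of a few times $10^{-4}$ [20], which assumes visible decays.

### 4.3 Meson Decays

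For $g^\nu=0$, Eq. (12) implies

$$
c_A^e(c_A^u-c_A^d)=-(c_A^e)^2+c_A^ec_V^n-c_A^ec_V^H .
$$

At 17 MeV, Eqs. (5) and (19) then give $-0.46\lesssim\delta\mathcal A\lesssim0.08$. The $\pi^0\to e^+e^-$ rate changes by between $-2.2\%$ and $+0.4\%$, and the allowed range shrinks at larger masses. In this class of theories, no tuning with $m_{A'}\ge17$ MeV produces the excess of 10% or more that motivated [1].

A flavor-conserving hidden force with $c_A^t=0$ escapes (19), but (17) forces it to appear in charmonium. The leading-order formula of [21] gives

$$
\frac{{\rm Br}(J/\psi\to\gamma A')}{{\rm Br}(J/\psi\to\mu^+\mu^-)}\simeq\frac{(c_A^c)^2m_\psi^2}{2\pi\alpha\,m_{A'}^2}\ge\frac{(c_A^e)^2m_\psi^2}{6\pi\alpha\,m_{A'}^2}.
$$

For $c_A^e=10^{-4}$ and $m_{A'}=17$ MeV, the branching ratio is at least about $10^{-4}$, up to order-one QCD corrections.

## 5. Loopholes from Heavy Fermions

We now relax (A2). Let there be additional SM-charged fermions with electroweak-invariant masses of at least $M$, and neglect their mixing through the doublet VEVs. Let $g_*$ bound the operator norm of $X$ on the charged fermions. Let $y$ bound the norm of the Yukawa matrix of any canonically normalized real singlet.

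Fix a complex SM representation with $r$ heavy Dirac multiplets, and let $\mathcal M$ be its mass matrix. Gauge invariance equates $X_L\mathcal M-\mathcal MX_R$, up to a phase, to the Yukawa couplings contracted with the gauge variation of the singlet VEVs. That variation has length at most $m_{A'}$. So

$$
\|X_L\mathcal M-\mathcal MX_R\|_{\rm op}\le y\,m_{A'},
$$

which is the usual origin of anomalon bounds [1, 22].

Take the light states to be left-handed; the other case is the same with $L\leftrightarrow R$. Write

$$
\mathcal M=\begin{pmatrix}0\\ \mathcal D\end{pmatrix},\qquad X_L=\begin{pmatrix}x&z\\z^\dagger&x'\end{pmatrix},\qquad \mathcal Z=x'\mathcal D-\mathcal DX_R .
$$

With $\eta=y\,m_{A'}/M$, the matrices $z$, $\mathcal Z\mathcal D^{-1}$ and $\mathcal D^{-1}\mathcal Z$ all have norm at most $\eta$. The identities

$$
\begin{aligned}
{\rm Tr}X_L-{\rm Tr}X_R-{\rm Tr}\,x&={\rm Tr}(\mathcal Z\mathcal D^{-1}),\\
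{\rm Tr}X_L^2-{\rm Tr}X_R^2-{\rm Tr}\,x^2&=2\,{\rm Tr}(zz^\dagger)+{\rm Tr}\left(\mathcal Z\mathcal D^{-1}x'+X_R\mathcal D^{-1}\mathcal Z\right)
\end{aligned}
$$

bound the heavy contributions by $r\eta$ and $4r\eta g_*$, respectively. Self-conjugate representations have $Y=0$ and enter only the linear equations. For these, $2\,{\rm Tr}X={\rm Tr}[\mathcal M^{-1}(X^T\mathcal M+\mathcal MX)]$ gives the same type of bound.

The difference between the two sides of (13) is a multiple of the quadratic anomaly, plus the linear anomalies multiplied by linear forms in the $x$'s. Hence (14) can fail by at most

$$
C\,\mathcal N\,y\,g_*\,\frac{m_{A'}}{M}. \tag{20}
$$

Here $C$ is a numerical constant, and $\mathcal N$ counts the heavy multiplets weighted by the absolute values of their SM anomaly coefficients.

If all couplings are of order $g_D$ and (14) fails at order $g_D^2$, this returns $M\lesssim\mathcal N y\,m_{A'}/g_D$. Eq. (14) therefore identifies the coupling patterns for which a bound of the kind found in [1] cannot be avoided.

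Our argument does not cover anomalons whose masses come mainly from electroweak breaking [23], or flavor-changing couplings to left-handed quarks.

## 6. Conclusions

Without anomalons or left-handed quark flavor violation, the trade-off among axial, vector and neutrino couplings is described completely by Eq. (14). A force can avoid anomalons, neutrino couplings and parity violation in ordinary matter all at once. The price is a fixed pattern $c_A\propto Q$ and an axial coupling involving charm or top. Flavor-conserving realizations with renormalizable Yukawa couplings also need at least four doublets.

An electron axial coupling in this class must therefore be accompanied by parity violation, neutrino interactions, or couplings to heavy up-type quarks. Improved weak-charge measurements and a search for $J/\psi\to\gamma A'$ with $A'\to e^+e^-$ test complementary parts of this statement. A full flavor analysis of the models in table 1 remains to be done.

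## Appendix A. Scalar Potential

Choose a reference doublet $H_{k_0}$, take $J\ge\max(4,|k-k_0|)$ for all $k$, and write $S_{-j}=S_j^*$. For positive $\lambda_H$, $\lambda$ and $\kappa$, define

$$
\begin{aligned}
U={}&\lambda_H\Big(\sum_k|H_k|^2-\frac{v^2}2\Big)^2+\lambda\Big(|S_1|^2-\frac{f_0^2}2\Big)^2+\lambda\sum_{j=2}^J\Big|\frac{f_0}{\sqrt2}S_j-S_1S_{j-1}\Big|^2\\
&+\sum_{k\ne k_0}\left|M_kH_k-\kappa S_{k-k_0}H_{k_0}\right|^2,\qquad M_k=\frac{\kappa f_0v_{k_0}}{\sqrt2\,v_k}.
\end{aligned}
$$

This potential is gauge invariant, renormalizable and non-negative. At a zero of $U$:

1. The second term fixes $|S_1|$, whose phase can be gauged away.
2. The third term then gives $S_j=f_0/\sqrt2$ for all $j$.
3. The last term gives $H_k=(v_k/v_{k_0})H_{k_0}$.
4. The first term fixes the common normalization.

The global minimum is therefore a single, electrically neutral gauge orbit with the prescribed VEVs, and $f^2=f_0^2\sum_{j\le J}j^2$. Applying the same steps to the linearized constraints shows that the only massless scalars are the four eaten Goldstone bosons.

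The charged scalar masses come from the last term alone. Their mass matrix is $\mathcal B^\dagger\mathcal B$, where $\mathcal B\mathcal B^\dagger={\rm diag}(M_k^2)+cc^T$ and every entry of $c$ equals $\kappa f_0/\sqrt2$. Every physical charged scalar thus has mass at least $\min_kM_k$. The benchmark of section 3.5 uses $k_0=0$, for which $\min_kM_k=M_1\simeq1.0$ TeV.
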